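# Race detection with futures: paying only for unstructured gets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known bounds for detecting determinacy races in a program with work T₁ and k future operations are O(T₁α) for structured futures and O(T₁+k²) for general futures. We replace k² by a term governed by the gets that violate the structured discipline. For structured futures we obtain O(T₁) time with a bounded reporting delay, and we prove that linear time is impossible for deterministic detectors without delay. We also improve the general worst case to O(T₁+k²/log T₁), and give a parallel detector for structured futures with near-linear work.

## 1. Introduction

### Previous results

Let T₁ be the work of a computation, T∞ its span, and k≥1 its number of future operations (creates and gets). Spawns and syncs do not count towards k. Futures are *structured* if each is touched by at most one get, and its creation precedes the instruction that issues that get.

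Utterback, Agrawal, Fineman and Lee [1] gave two serial detectors. MultiBags handles structured futures in O(T₁α) time, where α is an inverse-Ackermann factor. MultiBags+ handles general futures in O(T₁α+k²) time. The best general bound I know is O(T₁+k²), due to Agrawal et al. [2].

Later work gave parallel detectors. F-Order [3] handles general futures, and its work includes a k² term. SF-Order [4] handles structured futures in O((T₁+k²)/P+T∞ log k) time on P processors. Jin et al. [5] extended race detection to promises.

With these results, a single unstructured get raises the serial guarantee from almost linear to quadratic.

### New results

Call a get of F *safe* if the creation of F precedes the instruction issuing it. A safe get is *regular* if it is the first get of F in serial order, and a *repeat* otherwise. Repeat gets and unsafe gets are *irregular*. Define:

- h, the number of irregular gets;
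- f, the number of futures with a repeat get;
- r, the number of futures with an unsafe get.

Thus f,r ≤ h ≤ k, and the program is structured exactly when h=0. With logarithms to base 2, put

$$X=hf\log(2k/h)+kr,\qquad X=0\text{ if }h=0.$$

A detector is *immediate* if it reports the first race before seeing the next event.

**Theorem 1.** For programs with general futures, as in [1], there are deterministic serial detectors with the following guarantees.

1. Immediate reporting in time O(T₁α(T₁,k)+X).
2. Reporting at most k events after the first race, in time **O(T₁+X)**. For structured futures this is **O(T₁)**.
3. Immediate reporting in time **O(T₁+k²/log T₁)**.

The detectors do not need to know in advance which gets are irregular.

We always have X=O(k(f+r)) and T₁α(T₁,k)=O(T₁+k log k). So parts 1 and 2 are never worse than the previous bounds, and they can be polynomially better. For example, take Θ(T₁) structured futures that all safely get one additional shared future. The previous bound is O(T₁²), while part 2 gives O(T₁).

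The term kr vanishes in the usual setting where handles travel only through local variables, arguments, return values and monitored memory. Before the first race, every such transfer follows a dependence path, so every get is safe. This observation is essentially due to Cogumbreiro et al. [6].

**Theorem 2.** In the cell-probe model with O(log n)-bit cells and addresses, every deterministic immediate detector makes Ω(nα(n)) probes on some race-free structured program with T₁,k=Θ(n).

Hence some delay is necessary for linear time, and MultiBags is worst-case optimal among deterministic immediate detectors.

**Theorem 3.** Structured programs have an on-the-fly parallel detector with work O(T₁ log²T₁) and span O(T∞ log²T₁). We assume sequential consistency, and count a constant-size update to one location's access history as one atomic step.

This removes the k² term from the work of SF-Order, at the price of logarithmic factors.

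I do not obtain O(T₁+k^{2−ε}) for all programs. The gain in Theorem 1(3) is logarithmic and uses word operations.

## 2. The structure of reachability

### Model

We use a word RAM with words of β=Θ(log T₁) bits. As in [1], the history of a memory location can be found in constant time. The detector sees only the stream of events.

A *task* is the main program, a spawned task, or a future. It consists of a start event, then accesses, forks and joins, and finally an end event. Write b(G) for the fork that creates G and e(G) for the end of G. A get is a join, and a sync is a sequence of joins. Each spawned task is joined exactly once, by its parent, before the parent ends. These joins count as regular. We insert a no-op just before every join.

The serial execution runs each child to completion before continuing its parent. As in [1], it never blocks: every join of G comes after e(G). We number events in this order. A task is *active* from its start through its end.

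Let v⁻ be the previous event of v's task, or b(G) if v starts G. The computation dag has the edges v⁻→v, and an edge from e(G) to every join of G. Write u≼v for reachability, including u=v. A join v of G is safe when b(G)≼v⁻. A *race* is a pair of incomparable accesses to one location, at least one of which is a write.

### Reduction to queries

We use the access history of [1]. Each location keeps its last write and the reads since that write. A read v asks whether the last write precedes v. A write asks this of all stored accesses and then replaces them.

A negative answer exhibits a race. Conversely, let v be the first access that races with an earlier access u. Either u is queried, or u precedes the last write, which then cannot precede v. In both cases a race is reported at v. This argument works for any processing order that extends ≼.

We also classify each get v of G by asking whether b(G)≼v⁻. In total there are O(T₁) queries of the form "does u precede the current event?". *Which queries are asked does not depend on their answers.*

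### Two paths

Let S(v)={v,v⁻,v⁻⁻,…} be the *stack path* of v. By the execution order,

$$w\in S(v)\iff w\le v\text{ and the task of }w\text{ is active at }v.\tag{1}$$

In the *join forest*, the parent of an event is the next event of its task. The parent of e(G) is the first join of G, if there is one, whether or not it is safe. Let J(u) be the path from u to its root. Define

$$u\lhd v\iff J(u)\cap S(v)\ne\varnothing.$$

This relation implies u≼v and is unaffected by events after v.

Let Y(v) be the set of futures with a repeat get g≼v. Let Z(v) be the set of futures with an unsafe get g≼v. The next lemma extends the path lemma of [1], which covers h=0. A separation of tree joins from other joins also appears in [7].

**Lemma 4.** We have u≼v if and only if at least one of the following holds:

- (a) u◁v;
- (b) e(F)∈J(u) for some F∈Y(v);
- (c) u◁e(F) for some F∈Z(v).

*Proof.* Each condition gives a path. For the converse, use induction on v. The case u=v gives (a). All three conditions pass from v⁻ to v, which settles the case u≼v⁻.

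Otherwise v joins some G and u≼e(G). Conditions (b) and (c) pass from e(G) to v, so assume u◁e(G). If v is unsafe, then (c) holds.

If v is safe, then J(u) avoids S(b(G)), since otherwise u≼b(G)≼v⁻. So J(u) meets G and contains e(G). If v is regular, then v∈J(u), giving (a). If v is a repeat, then (b) holds. ∎

**Lemma 5.** Suppose w∈S(t) and no event in S(t)∖S(w) starts a future. If w◁z and w∉S(z), then t◁z.

*Proof.* Take y∈J(w)∩S(z), and let G be the task of w. If y were in G, we would have w∈S(z). Hence y∈J(e(G)). The task of t is G or descends from G through spawns only, so e(G)∈J(t). Thus y∈J(t). ∎

## 3. Three tools

### Testing condition (a)

We use two published results.

- Union–find on O(k) elements performs O(T₁) operations in O(T₁α(T₁,k)) time [8].
- Suppose a rooted tree is given in advance or grows by adding leaves. The operations "contract the edge to this node's parent" and "find the top of this node's component" take total time linear in the tree size plus the number of operations [9].

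**Lemma 6.** Condition (a) can be tested for all queries immediately in O(T₁α(T₁,k)) total time, or with delay at most k in O(T₁) total time.

*Proof.* Let π(G) be the task that first joined G. Let top(G) be the last task in the sequence G,π(G),π(π(G)),…. Active tasks have not been joined. So by (1), u◁v holds for the current event v exactly when top(task of u) is active.

Let Φ(G) be the nearest ancestor of G, including G, that is a future or the main task. Let sp(G) be the nearest ancestor, including G, that is not an already joined spawned task. We maintain sp in linear total time by [9], contracting an edge of the task tree at each join of a spawned task.

We also keep a union–find structure on futures. When a future F finishes, consider each future G with Φ(π(G))=F. Merge its set into the set of F, keeping the name F. These futures G are listed at F when they are first joined.

To compute top(G), proceed as follows.

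1. If Φ(G) is active, return sp(G).
2. Otherwise F=find(Φ(G)) lies on the π-path from G. If F is unjoined, return F.
3. Otherwise Φ(π(F)) is active, since F has not been merged away. Return sp(π(F)).

This proves the immediate bound.

For the delayed bound, note that the sequence of unions and finds depends only on the event stream. If k′ futures exist, buffer the next k′+1 events, or as many as remain. A first pass lists their unions and finds. The union forest for the batch is now known, so [9] answers the finds in time O(k′+1) plus their number. Then record every future's new set name explicitly, and process the batch using these answers. A full batch pays for its O(k′+1) overhead, and the last batch has overhead O(k). ∎

### Anchors

The *anchor* of a node in a forest is its nearest marked ancestor, including itself, if one exists.

**Lemma 7.** Suppose a forest grows by adding new roots, each with at most two old roots as children. Any O(T₁) additions, markings and anchor queries can be processed online in O(T₁) time.

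*Proof.* First take a fixed binary tree with N nodes and a marked root. We use the micro–macro method of [10].

Working upwards, select a node and cut off its remaining subtree whenever that subtree has at least β nodes. Add the root to the selected set and close the set under lowest common ancestors. This selects O(1+N/β) nodes. In the original tree, delete the edges from selected nodes to their children. Each resulting piece has O(β) nodes, at most one of them selected. Ancestor masks and a mask of marks, indexed in preorder, find anchors within a piece in constant time.

Link each selected node to the selected node just above its piece, for as long as it has no marked ancestor within its piece. Label the components of this auxiliary forest, and store each component's root. When a link is deleted, search both sides alternately and relabel the smaller one. This costs O(N) in total. A query inspects its own piece. If that fails, it moves to the selected node above, jumps to that node's auxiliary root, and inspects that root's piece.

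Now consider the growing forest, whose new nodes are *unfrozen*. When an unfrozen node is marked, freeze it together with all its unfrozen descendants, and build the fixed-tree structure on them. Nodes never gain descendants. Hence an unfrozen node has no anchor, and a frozen node's anchor lies in its own fixed tree. Each node is frozen at most once. ∎

Each section below uses its own marks on the join forest.

### Tokens and records

Let K be a set of events, recognized as they occur, that contains all irregular gets. Put K(v)={z∈K : z≼v}. We track changes to K(v) with tokens.

A task that executes an event of K creates a token if it has none. If that event joins G, any token of G is discarded. Now suppose H joins G at an event outside K, and G has a token.

- If H also has a token, the token of G is discarded. This is a *collision*.
- Otherwise the token passes to H. This is a *move*.

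There are at most |K| tokens and at most |K| collisions.

**Lemma 8.** If an unjoined task G has no token, then K(·) equals K(b(G)) on all its events (or ∅, for the main task). If v∉K is neither a collision nor a move, then K(v)=K(v⁻). If v is a move from a spawned task G, then K(v)=K(e(G)).

*Proof.* Use induction on time. If v∉K joins a task G with no token, then v is regular, so K(e(G))=K(b(G))⊆K(v⁻). This proves the second claim, which is clear for events that are not joins.

After an event of K, a collision or a move, the executing task holds a token until it is joined. This gives the first claim.

In a move from a spawned task G, the parent has no token. So K(v⁻)=K(b(G))⊆K(e(G)), giving the third claim. ∎

Consequently, if |K|=O(k), the sets K(v) are described by O(k) *records*. We create a record at each event of K, each collision and each get. It is the union of at most two earlier records and at most one new element. Every other event points to an existing record.

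## 4. Repeat gets

**Lemma 9.** Condition (b) can be tested online in O(T₁+hf log(2k/h)) total time.

*Proof.* Let K be the set of irregular gets, so that K(v) determines Y(v). Number the futures F₁,F₂,… as they receive their first repeat get, and mark e(Fᵢ) at that moment. Form a forest on these indices: j is the parent of i if e(Fⱼ) is the next marked event on J(e(Fᵢ)).

**Queries.** Each token stores a Boolean array D. It represents all descendants, including themselves, of the indices in Y at its owner's latest event. A task without a token uses the array that its parent was using at the fork, initially the empty array. This is correct by Lemma 8, because ancestors do not execute while the task runs.

Condition (b) holds exactly when u has an anchor e(Fᵢ) and i∈D.

**New indices.** When an index i is added, recompute the index forest with O(f) anchor queries. Ancestry between old indices does not change. Extend every array by putting i in D exactly when its parent is in D. These steps cost O(f²+hf)=O(hf) in total.

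**The sets Y.** Store each Y(v) as an immutable binary trie over the indices, with a count at every node. Events share tries as prescribed by Lemma 8. A trie built for a smaller index range is treated as padded with empty subtrees.

At an irregular get or a collision, build the new trie and the token's array from scratch in O(f+1) time. This happens at most 2h times.

It remains to handle a move at a join v of G by H. Put

$$A=Y(b(G)),\qquad B=Y(v^-),\qquad C=Y(e(G)).$$

The join is safe, so A⊆B∩C. We need Y(v)=B∪C. Traverse the three tries together. Wherever A and B have equal counts, they agree, and we reuse the subtree of C. Elsewhere we recurse.

This builds B∪C and lists B∖A. If d=|B∖A|, at most min(d,2^ℓ) nodes are expanded at depth ℓ. The cost is O(d log(2f/d)), or O(1) if d=0.

Insert each listed index into the token's array by a downward search that stops at entries already set. Between rebuilds, an index is examined as a child at most once. Indeed, once its parent is set, it continues to have a set parent when new indices are added. Thus all searches cost O(hf), plus O(1) per listed index.

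**Total cost of moves.** Before the move H has no token, so B=Y(b(H)), interpreted as ∅ for the main task. The move therefore increases the token's value |Y(b(owner))| by exactly d. Nothing else changes this value, and it is at most f. Hence Σd≤hf.

A move with d>0 is a get, so there are at most k such moves. Using log x≤x,

$$\sum d\log\frac{2f}{d}\le\sum d\left(\log\frac{2k}{h}+\frac{hf}{kd}\right)\le hf\log\frac{2k}{h}+hf.\qquad∎$$

**Remark.** The product hf is hard to improve for detectors that immediately flag *every* read not ordered after the last write, as our immediate detectors can.

Given an N×N Boolean matrix M, let future Bⱼ write xⱼ, and let future Aᵢ get every Bⱼ with Mⱼᵢ=1. For each of N online vectors y, create a future that gets every Aᵢ with yᵢ=1 and then reads all the xⱼ. The main task creates all these futures. The read of xⱼ is race-free exactly when (My)ⱼ=1. Here T₁,h=O(N²), f≤2N and r=0. So time O(T₁^{1+o(1)}+hf^{1−ε}) would refute the online matrix–vector conjecture [11].

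## 5. Unsafe gets

To *cover* an event z, walk backwards along S(z), marking events until a marked event is reached. The newly marked events form a path ending at z, called a *chain*. All of S(z) is then marked. Covering costs O(T₁) in total.

**Lemma 10.** In O(T₁+kr) total time, we can maintain an online test that accepts whenever (c) holds, and accepts only if u≼v.

*Proof.* Number the futures F₁,F₂,… as they receive their first unsafe get. At that moment cover zⱼ=e(Fⱼ), obtaining a chain Cⱼ. Split the chains into *runs* by cutting just before each start of a future. There are at most r+k runs. Let ℓ(w) be the last event in the run of a marked event w.

For each run end ℓ and each j, we compute a bit τ(ℓ,j) such that

$$\ell\lhd z_j\ \Longrightarrow\ \tau(\ell,j)\ \Longrightarrow\ \ell\preceq z_j.\tag{2}$$

Define R(w,j) to mean that w∈S(zⱼ) or τ(ℓ(w),j) holds. The first alternative takes constant time to test by (1). By Lemma 5, (2) gives

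$$w\lhd z_j\ \Longrightarrow\ R(w,j)\ \Longrightarrow\ w\preceq z_j.\tag{3}$$

To compute τ(ℓ,j), let w be the first marked event strictly after ℓ on J(ℓ). Set the bit exactly when ℓ∈S(zⱼ), or w exists and R(w,j) holds. This recursion refers only to later run ends. Since S(zⱼ) is marked, (2) follows by induction from (3).

After each covering, fill the missing bits by memoized recursion. Old bits remain valid, because (2) does not depend on the marks. The total cost is O(kr).

Next let m(i,j) be the latest w∈Cᵢ satisfying R(w,j), or 0 if there is none. It is either a run end or the last event of Cᵢ∩S(zⱼ). For a new j, all the latter events are found in O(r) time by walking backwards from chain to chain. The intersection is empty for i>j. So the whole table m costs O(kr).

Use the records of Section 3, with K the set of irregular gets. In the record for v, store the vector

$$c_v[i]=\max\{m(i,j):F_j\in Z(v)\},$$

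with maximum 0 over the empty set. Each entry is the maximum of at most two entries of earlier records and one entry of m. When a chain is added, compute its coordinate in all records in creation order. The total cost is again O(kr).

Accept if u has an anchor w, lying in Cᵢ, with w≤c_v[i]. Acceptance implies u≼w≼m(i,j)≼zⱼ≼v for some j. Conversely, suppose u◁zⱼ with Fⱼ∈Z(v). Since S(zⱼ) is marked, the anchor w exists and w◁zⱼ. By (3), w≤m(i,j)≤c_v[i]. ∎

Lemmas 4, 6, 9 and 10 prove Theorem 1(1) and 1(2). In the delayed detector, the structures of Lemmas 9 and 10 process each batch after its finds have been answered.

## 6. The worst-case bound

We now prove Theorem 1(3). As in [1,2], we reduce reachability to O(k) special events. The implementation in [1] already uses bit vectors. The obstacle to a better bound is that an old event can become special later, which adds a bit to every existing vector. We show how to fill in these bits a word at a time.

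Let K consist of all creates, gets and ends of futures. Cover each z∈K when it occurs. Declare z a *terminal*, and do the same for the previously marked event at which the covering stopped, if any. There are O(k) terminals. Since creates are covered, a chain can contain the start of a future only as its first event.

For a marked event w, let t(w) be the first terminal at or after w on its chain. We find it by applying Lemma 7 to the chains. For every z∈K seen so far,

$$w\lhd z\ \Longrightarrow\ t(w)\lhd z.\tag{4}$$

Indeed, if w∈S(z), the last event of S(z) on w's chain is a terminal, so t(w)∈S(z). Otherwise Lemma 5 applies.

Let U(v) be the set of terminals that precede or equal some member of K(v). Conditions (b) and (c) each give u◁z for some z∈K(v). Hence, by Lemma 4 and (4), u≼v holds exactly when u◁v, or u has an anchor w with t(w)∈U(v).

Each of the O(k) records stores U as a bit vector, with terminals in declaration order. It also stores its *stamp*, the latest event in K(v), or 0 if there is none.

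**New records.** At a collision, take the union of the two vectors. At z∈K, take the union of U(p) over the dag predecessors p of z, and add the terminals in S(z). A global vector of the terminals in active tasks supplies the latter.

To verify this rule, let t≼z be a terminal outside S(z). It suffices to find z′∈K∖{z} with t≼z′≼z. In cases (b) and (c) of Lemma 4, take z′=e(F). In case (a), take the last event of t's chain and apply Lemma 5.

**New terminals.** A terminal x is declared while its task is active. By (1), every earlier event z satisfies x≼z exactly when x≤z. So x belongs to an existing record exactly when x is at most that record's stamp.

Group the terminals into blocks of β. Bits missing from the incomplete block are evaluated from the stamp on demand. A query then takes O(1) time, and creating a record takes O(k/β+β).

When a block fills, complete its word in every record. Records created while the block was filling are handled bit by bit, which costs O(β) once per record. For older records, the whole word depends only on the stamp. Sort the block and sweep through K in time order to compute the word for every stamp. This takes O(k+β²) time per block.

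The total is O(k²/β+kβ). Since kβ≤k²/β+β³ and β³=O(T₁), this is O(T₁+k²/β). The same bound absorbs the O(T₁+k log k) cost of Lemma 6. ∎

## 7. Immediate detection is superlinear

Kaplan, Shafrir and Tarjan [12] proved an inverse-Ackermann lower bound for union with membership queries. A race detector may stop at the first negative answer, so we need a bound for sequences in which *every* answer is yes. We combine the epoch method of Fredman and Saks [13] with a separator argument of the kind used by Pătraşcu and Thorup [14].

Define A₀(j)=j+1 and A_{i+1}(j)=A_i^{(j+1)}(j), where the superscript denotes iteration. Let α(n)=min{i : A_i(1)≥n}.

### Reduction

Let n be a large power of two. The main task creates n futures, and future x writes location x. Future x is the initial *holder* of the set {x}.

- To unite two sets, the main task creates a future that gets both holders and becomes the new holder.
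- To *check* whether x∈B, it creates a future that gets the holder of B, reads x, and becomes the new holder.

The program is structured, and a check races exactly when x∉B. Store the table of holders in memory. An immediate detector then gives a set data structure that is correct up to and including the first false check, with O(1) extra probes per operation.

Put L=⌊√log n⌋ and n_s=n/2^s. We perform L rounds of unions. After round s, the sets have names 1,…,n_s. Round s+1 orders them by a permutation σ_{s+1} and unites consecutive pairs, giving the i-th pair the name i.

Let q be the least integer such that every sequence of at most L rounds and at most n true checks costs at most qn probes, including initialization. It suffices to show q=Ω(α(n)). We may assume q≤log log n. Let cells and addresses have at most c log n bits, with c≥1, and put ε=1/(16c).

After each round, as long as some true check would cost more than q probes, execute the first such check. By the definition of q, this happens fewer than n times overall. Call round s together with these checks *phase s*, and let M_s be the memory after it. From M_s, every true check costs at most q probes.

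Let W(s,t) be the set of cells written in phases s+1,…,t. Call a triple 1≤s<s′≤t≤L *bad* if both of the following hold:

- |W(s′,t)|≤εn_s;
- at least n/2 of the n true checks from M_t probe no cell of W(s,t)∖W(s′,t).

**Lemma 11.** Some choice of permutations has no bad triple.

*Proof.* Choose the permutations independently and uniformly. Fix a triple and all permutations except σ_{s+1}. This fixes M_s and the round-s sets.

If the triple is bad, choose n_s/2 of its avoiding checks whose elements lie in distinct round-s sets. Let Q be the set of cells outside W(s,t) that they probe. Then |Q|≤qn_s.

Independently, form a set Σ by including each address with probability p=2^{−L}. The probability that Σ contains Q and avoids W(s,t) is at least

$$p^{qn_s}(1-p)^{qn}\ge2^{-(L+2)qn_s}.\tag{5}$$

A *patch* assigns contents to at most εn_s addresses. There are at most 2n^{n_s/8} patches. A patch and Σ define a partial memory: use the patch where it is defined, and M_s on the rest of Σ. Let Γ be the set of checks, with round-t names, that accept from this partial memory without probing an undefined cell. The set Γ depends only on Σ and the patch.

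Suppose the triple is bad and the event in (5) occurs. Use the restriction of M_t to W(s′,t) as the patch. The partial memory then agrees with M_t. Hence all checks in Γ are true, and they involve at least n_s/2 distinct round-s sets.

For a fixed Γ, this forces σ_{s+1} to place each of n_s/2 specified sets in one of 2^{t−s} specified positions. That has probability at most

$$\left(\frac{2^{t-s}}{n_s/2}\right)^{n_s/2}\le n^{-n_s/4}.$$

Summing over patches and comparing with (5) gives

$$\Pr[\text{bad}]\le2\cdot2^{(L+2)qn_s}\,n^{-n_s/8}\le1/n,$$

because (L+2)q=o(log n). There are at most L³<n triples. ∎

### Finding epochs

Fix permutations as in Lemma 11. Put s*=⌈log(q/ε)⌉ and define

$$g_1(s)=s+1,\qquad g_{d+1}(s)=g_d^{(4^s)}(s+1).$$

We claim that if s≥s* and g_d(s)≤L, there are s=s₀<⋯<s_d≤g_d(s) such that

$$|W(s_{i+1},s_d)|\le\varepsilon n_{s_i}\qquad(0\le i<d).\tag{6}$$

For d=1, take s₁=s+1. For the inductive step, take 4^s consecutive sequences for d. Start the first at s+1, and start each later one where its predecessor ends. All end by g_{d+1}(s). During one of them, at most qn/4^s≤εn_s cells are written. Prepending s to that sequence proves the claim.

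Now take d=2q+1 and suppose g_d(s*)≤L. The d sets W(s_i,s_d)∖W(s_{i+1},s_d) are disjoint. By (6) and Lemma 11, each is probed by more than half of the true checks from M_{s_d}. Some true check therefore makes more than d/2>q probes, a contradiction. Hence g_{2q+1}(s*)>L.

It remains to compare g with A. For j≥1 we have A_i(j+1)≤A_i(A_i(j))≤A_{i+1}(j) and A₃(j)≥2^{2^j}≥4^j. If g_d≤A_i with i≥3, then

$$g_{d+1}(s)\le A_{i+1}(4^s)\le A_{i+2}(s).$$

Thus g_d≤A_{2d+1}, and A_i(1)>L for i=4q+3+s*=O(q). It follows that A_{i+1}(1)≥A₃(L+1)≥n. So α(n)=O(q), proving Theorem 2. ∎

## 8. Parallel detection for structured futures

When h=0, Lemma 4 says that u≼v exactly when u◁v. We test this under an arbitrary schedule. The symbol ≤ still refers to serial order.

Myers's jump pointers [15] support adding a leaf to a tree in O(1) time without modifying old nodes. In O(log T₁) steps they find a level ancestor, a lowest common ancestor, or the nearest ancestor satisfying a monotone predicate.

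Maintain these pointers on the tree with parent map v↦v⁻. Serial order is the preorder of this tree, with each child task placed before its continuation. So testing u≤v or u∈S(v) takes O(log T₁) time.

Give each leaf of the join forest rank 0. Any other node takes the maximum rank of its children, plus one if it has two children of equal rank. Ranks are O(log T₁). Edges between nodes of equal rank form paths, which we call *lanes*.

Store each lane as a backward list with jump pointers. Its header records its last event and, once known, its *exit*, the next event outside the lane. A new event appends itself to its lane and then sets the exits of any lanes that end at its children. This takes O(1) time. Writes to any one header are ordered by the dag.

To answer a query (u,v), reject if u>v. Otherwise:

1. Start in u's lane, and follow exits for as long as they exist and are ≤v.
2. In the final lane, search backwards for the last event z≤v.
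3. Accept exactly when z∈S(v).

This uses O(log T₁) comparisons and O(log²T₁) time.

The event z always lies on J(u), so acceptance is sound. Conversely, suppose u◁v. By (1), the last event z* of J(u) with z*≤v belongs to S(v). All events of J(u) up to z* therefore precede or equal v and have already been recorded. The search finds z*, regardless of concurrent updates.

Finally, use the access history of Section 2. In one atomic step, a read fetches the last write and adds itself to the reader list. In one atomic step, a write fetches and replaces the whole history. The order of these steps extends ≼, so a race is detected exactly when one exists. Reader lists also carry jump pointers, which lets a write query its readers in a parallel loop.

There are O(T₁) queries, and each event adds O(log²T₁) span. This proves Theorem 3. ∎
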